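# A short proof of the Linial–Nowik theorem on the genus of a random chord diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial and Nowik proved that a random oriented chord diagram with $n$ chords has expected genus $n/2-\Theta(\ln n)$. We give a proof that takes less than a page after the definitions, using one potential function and linearity of expectation. In a separate supplement we use the same potential to show that the expected genus is $(n-\ln n)/2+O(1)$.

## 1. Introduction

Place $2n$ *dots*, labelled by $\mathbb Z/2n$, around a circle. An *oriented chord diagram* is a partition of the dots into $n$ ordered pairs, called *chords*. Let $\gamma$ be an immersion of the circle in an oriented surface whose only self-intersections are transverse double points. It *realizes* the diagram if the chords are exactly the pairs $(a,b)$ such that $\gamma(a)=\gamma(b)$ and $\gamma'(b),\gamma'(a)$ is a positive basis. The *genus* of the diagram is the least genus of a closed oriented surface in which it can be realized.

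The genus equals $(n+2-d)/2$, where $d$ is the number of faces of the diagram (see Section 2). Let $g_n$ and $d_n$ be the expected genus and the expected number of faces of a uniformly random diagram.

**Previous results.** Linial and Nowik [6] proved that $g_n=n/2-\Theta(\ln n)$. The explicit bounds in their arXiv version are
$$\tfrac1{18}\ln n\le d_n\le 3\ln n+400\qquad(n\ge 50).$$
I know of no other proof or sharper estimate for this model. More precise results are known for different models, such as random gluings of a polygon [5, 6] and products of conjugacy classes [3].

**What is new.** The main contribution is a short proof of the Linial–Nowik theorem, which also improves both explicit bounds.

**Theorem 1.** *For all $n\ge1$,*
$$\tfrac14\ln n\le d_n\le 3\ln n+6 .$$
*Hence $g_n=n/2-\Theta(\ln n)$.*

As in [6], we reveal the chords one at a time. The difficulty comes from *plugs*, which are unfinished faces that start and end at the same dot. Linial and Nowik separate plugs into two signs, analyse the ways each kind can arise, and bound five quantities by a simultaneous induction. They then count the faces of each size, using a birthday-type estimate for the lower bound.

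Our proof needs none of these steps. We **count a plug as half a face**. Every complicated way of creating a face or a plug then uses up enough old plugs to pay for itself, so its probability never has to be estimated. The lower bound takes a few lines once the chords are revealed in a suitable order.

The proof of Theorem 1 is complete at the end of Section 3. Section 4 is a supplement that determines the leading constant, which also appears to be new.

**Theorem 2.** *We have $d_n=\ln n+O(1)$. Hence $g_n=\frac12(n-\ln n)+O(1)$.*

**Credit.** The genus formula is due to Carter [4]. Segments, plugs, chord-by-chord exposure, and the idea in Section 4 of following the face of one edge come from [6]. Tracking exceptional unfinished faces during a random gluing is also a known technique for other random surfaces [1, 2].

## 2. Definitions

### Faces

A curve realizing a diagram is a graph with $n$ vertices and $2n$ edges. The diagram fixes the cyclic order at each vertex, so it determines a regular neighbourhood of the curve. Every realizing surface contains this neighbourhood. The least genus $g$ is therefore attained by capping its $d$ boundary circles with discs, and Euler's formula gives $2-2g=n-2n+d$.

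The boundary circles are traced by walking along the curve and turning right at every crossing. To describe this walk on the diagram, introduce $4n$ directed *edges*: for each dot $x$ and sign $s=\pm1$, one edge from $x$ to $x+s$. At a chord $(a,b)$, picture $\gamma'(b)$ pointing east and $\gamma'(a)$ pointing north. Turning right means that

- the edge of sign $s$ entering $a$ is followed by the edge of sign $s$ leaving $b$;
- the edge of sign $s$ entering $b$ is followed by the edge of sign $-s$ leaving $a$.

The $d$ resulting cycles of edges are the *faces*. We use only the following consequence of this rule.

> **(R)** A chord on $\{a,b\}$ joins the two edges entering either dot bijectively to the two edges leaving the other. A given edge entering one dot is joined to a given edge leaving the other by exactly one of the chord's two orientations.

### Segments

Suppose only some chords have been drawn, and call the unused dots *vacant*. The edges then split into completed faces and maximal paths, called *segments*. Each segment starts and ends at a vacant dot. Exactly two segments start at each vacant dot, and exactly two end there.

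The segments are thus the arcs of a directed multigraph $G$ on the vacant dots, with all in-degrees and out-degrees equal to $2$. A *plug* is a loop of $G$. Before any chord is drawn, there are no faces and no plugs.

A new chord on $\{a,b\}$ concatenates the old segments at $a$ and $b$ into new faces and new segments. Call an old segment *inner* if both its ends lie in $\{a,b\}$. A new face consists of inner segments. A new segment consists of at least two old ones, all of them inner except the first and the last.

### The random process

For $k=n,n-1,\dots,1$, perform the following step while $2k$ dots are vacant. Select a vacant dot $a$ by any deterministic rule, which may depend on the earlier steps. Then draw one of the $4k-2$ possible oriented chords at $a$ uniformly at random, and call its other end $b$.

Every diagram arises from exactly one sequence of choices, and all sequences are equally likely. So the final diagram is uniform, whatever the rule.

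## 3. Proof of Theorem 1

Put $h_n=\sum_{k=1}^n\frac1{2k-1}$. Comparison with an integral gives $\frac12\ln n\le h_n\le 1+\frac12\ln n$, so it suffices to prove
$$\tfrac12h_n\le d_n\le 6h_n .$$

### Lower bound

If some segment is not a plug, select its final dot as $a$. By (R), one of the $4k-2$ chords joins the end of this segment to its start, completing a face.

If every segment is a plug, select any $a$. Whichever chord is drawn, it joins the four plugs at $a$ and $b$ only to one another, so it completes a face.

Each step therefore completes a face with probability at least $1/(4k-2)$. Hence $d_n\ge\frac12h_n$.

### Upper bound

Give each completed face weight $1$ and each plug weight $\frac12$, and let $\Phi$ be the total weight. Then $\Phi=0$ at the start and $\Phi=d$ at the end. Summing the following lemma over $k$ gives $d_n\le6h_n$.

**Lemma 3.** *From any position with $2k$ vacant dots, and for any selected dot $a$, the expected increase of $\Phi$ in the next step is at most $6/(2k-1)$.*

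*Proof.* For each new face or new plug $W$, define its *gain* to be its weight minus the total weight of the old plugs it contains. Those old plugs cease to exist, and none is used twice. So the increase of $\Phi$ is at most the sum of the gains. There are three cases.

1. *$W$ contains an old segment between $a$ and $b$.* Its gain is at most $1$. At most four segments connect $a$ to other dots, and each has $b$ as its other end with probability $1/(2k-1)$. So the expected total gain from this case is at most $4/(2k-1)$.

2. *$W$ has inner segments, and all of them are plugs.* If $W$ is a plug, it contains an old plug. If $W$ is a face, it alternates between plugs at $a$ and plugs at $b$, so it contains at least two. Either way, its gain is at most $0$.

3. *$W$ has no inner segment.* Then $W$ is a plug at some dot $c$, made of exactly two old segments, and its gain is $\frac12$. In $G$ these segments form a path $a\to c\to b$ or $b\to c\to a$, whose end the chord joins to its start. At most $4+4$ directed paths of length two start or end at $a$. By (R), each is joined up in this way with probability $1/(4k-2)$. So the expected total gain from this case is at most $8\cdot\frac12/(4k-2)=2/(2k-1)$.

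Adding the three contributions proves the lemma, and with it Theorem 1. ∎

## 4. Supplement: proof of Theorem 2

Let $n\ge2$, and let $\ell(e)$ be the number of edges in the face containing the edge $e$. Then $d=\sum_e1/\ell(e)$, where the sum has $4n$ terms. It therefore suffices to fix $e$, write $\ell=\ell(e)$, and prove
$$\bigl|\,4n\,\mathbb E[1/\ell]-\ln n\,\bigr|\le74. \tag{1}$$
We write $\mathbb E[X;A]$ for $\mathbb E[X\mathbf 1_A]$.

Run the process with the following rule. As long as $e$ lies in a segment $S$, select the final dot of $S$ as $a$. Afterwards use any rule. Let $S'$ be the old segment that the new chord attaches after $S$, where possibly $S'=S$. By (R), $S'$ is uniform among the $4k-2$ segments that do not start at $a$.

Number the steps $1,\dots,n$, and let $T$ be the step that completes the face of $e$. Every earlier step lengthens $S$, so $\ell\ge T$. Fix $1\le t\le n/2$ and put
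$$u_t=4n\,\mathbb E[1/\ell;\,T=t],\qquad N=4(n-t)+2 .$$
There are $N$ possible chords at step $t$. At each of the first $t$ steps, $4k-2\ge N$ and $2k-1>n$. We will show that $u_t=1/t+O(1/n)$.

**Remote steps.** Call a step *remote* if $a$ and $b$ are at distance at least $4$ in $G$, ignoring directions. Let $A$ be the event that the first $t-1$ steps are all remote. At most $4+12+36=52$ other dots lie within distance $3$ of $a$, so
$$\mathbb P(A^c)\le 52t/n. \tag{2}$$

Call $G$ *simple* if it has no loops and no two arcs with the same start and the same end. Initially $G$ is simple, since $n\ge2$.

Consider a remote step from a simple $G$. There are no inner segments, so no face is completed, and the eight arcs at $a$ and $b$ are joined in pairs. In particular, $S$ is replaced by the concatenation $SS'$. Each of the four new arcs connects a neighbour of $a$ with a neighbour of $b$, and these two dots were distinct and non-adjacent. The new arcs start at four different dots, namely the in-neighbours of $a$ and of $b$. So $G$ stays simple.

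Thus, on $A$, we have $T\ge t$ and $G$ is simple just before step $t$.

**Completing the face.** Suppose $T\ge t$, and let $p$ be the number of plugs just before step $t$. For this step to complete the face of $e$, the segment $S'$, which starts at $b$, must end at $a$ or be a plug. So at most $2+p$ chords complete the face.

On $A$, exactly one chord does, namely the one with $S'=S$. Indeed, there are no plugs, so this choice is available. If instead $S'$ is the other segment ending at $a$, then by simplicity $S$ starts at neither $a$ nor $b$, and its initial dot stays vacant.

**Upper estimate.** The number of completing chords is thus at most $1+\mathbf 1_{A^c}+p$. Since $p\le2\Phi$, Lemma 3 gives $\mathbb E\,p\le12t/n$. Together with (2), this yields
$$\mathbb P(T=t)\le\frac{1+64t/n}{N}.$$
Using $\ell\ge T$, $\;4n/N\le1+2t/n$ and $t\le n/2$, we obtain
$$u_t\le\frac1t\Bigl(1+\frac{2t}n\Bigr)\Bigl(1+\frac{64t}n\Bigr)\le\frac1t+\frac{130}n. \tag{3}$$

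**Lower estimate.** On $A$, let $L$ be the number of edges of $S$ just before step $t$. The choice $S'=S$ has probability $1/N$ and gives $\ell=L$, so
$$u_t\ge\frac{4n}N\,\mathbb E[1/L;\,A].$$
On $A$, the length $L$ is $1$ plus the lengths of the $t-1$ segments $S'$ chosen earlier. Given the preceding steps, each of these was uniform among at least $N$ disjoint segments of total length at most $4n$. Therefore
$$\mathbb E[L;\,A]\le1+(t-1)\frac{4n}N\le\frac{4nt}N .$$
By the Cauchy–Schwarz inequality,
$$\mathbb P(A)^2\le\mathbb E[L;\,A]\;\mathbb E[1/L;\,A]\le t\,u_t .$$
Since $\mathbb P(A)^2\ge1-2\,\mathbb P(A^c)$, estimate (2) gives
$$u_t\ge\frac1t-\frac{104}n. \tag{4}$$

**Summation.** By (3) and (4), $\sum_{t\le n/2}u_t$ differs by at most $65$ from $\sum_{t\le n/2}1/t$, which differs by at most $1$ from $\ln n$. The event $T>n/2$ forces $\ell>n/2$, so it contributes between $0$ and $8$ to $4n\,\mathbb E[1/\ell]$. This proves (1), and hence Theorem 2. ∎
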